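\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{problem}[definition]{Open Problem}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\elt}[1]{\overline{#1}}
\newcommand{\val}{\operatorname{val}}

\begin{document}

\title{Groups of units of automatic monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A maximal subgroup of an automatic semigroup need not be automatic,
even when both are finitely presented. Every Baumslag--Solitar group,
and every semidirect product $\Z^n \rtimes H$ with $H$ automatic, is
shown to be the group of units of a finitely presented automatic
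monoid. Such a group of units can therefore be the Heisenberg group,
or have exponential Dehn function. The same construction gives
automatic monoids whose groups of units are finitely generated but not
finitely presented, or not finitely generated at all. An appendix
observes that every counterexample must contain one-sided units.
\end{abstract}

\section{Introduction}

Automatic structures were defined for groups by Epstein et
al.~\cite{ECH} and for semigroups by Campbell, Robertson,
Ru\v{s}kuc \& Thomas~\cite{CRRT1}. Since the structure theory of
semigroups leans heavily on maximal subgroups, a basic question about
the relationship between the two theories is whether a maximal
subgroup of an automatic semigroup must be an automatic group. In
particular, must the group of units of an automatic monoid be
automatic?

The known results are positive, but they concern subgroups that are
large in the ambient semigroup. A finitely generated completely simple
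semigroup is automatic if and only if its maximal subgroups
are~\cite{CRRT2}, and automaticity passes to subsemigroups of finite
Green index~\cite{CGR}. The general question appears to have remained
open. There are grounds for caution: right invertibility can be
undecidable in an automatic monoid~\cite{KO}, and a monoid with
context-free word problem can have a group of units that is not
finitely generated~\cite{NB}.

This paper answers the question negatively. Given a group $G$, a
subgroup $A$, and an injective endomorphism $\theta$ of $A$, adjoin to
$G$ three monoid generators $y$, $p$, $q$ subject to the relations
\begin{equation}
\label{eq:rels}
ya = \theta(a)y, \quad pa = ap \quad (a \in A), \qquad yq = q, \qquad pq = 1.
\end{equation}
If $G$ has what is here called a positional structure
(Definition~\ref{def:pos}), then the resulting monoid is automatic and
its group of units is $G$ (Theorem~\ref{thm:main}). It follows that
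all Baumslag--Solitar groups, and all groups $\Z^n \rtimes H$ with $H$
automatic, are groups of units of finitely presented automatic monoids
(Theorem~\ref{thm:fp}). Lamplighter groups and some groups that are
not finitely generated are also groups of units of automatic monoids
(Theorem~\ref{thm:nonfp}). Thus none of finite generation, finite
presentability, and the quadratic isoperimetric inequality, which hold
for all automatic groups, need hold for these groups of units.

The idea of encoding elements of such groups by strings of digits comes
from the theory of Cayley automatic groups, due to Kharlampovich,
Khoussainov \& Miasnikov~\cite{KKM}; for general Baumslag--Solitar
groups, see Berdinsky \& Khoussainov~\cite{BK}. In that theory a string
is merely a name for an element. In an automatic monoid its letters
must multiply to give that element, and all other products of those
letters must be handled too. The relations \eqref{eq:rels} achieve
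this. The generator $y$ advances one place in a string of digits, $p$
marks the current place, and $q$ returns to the most recent mark in a
single step.

Section~\ref{sec:app} is an appendix, which shows that a pair of
elements behaving like $p$ and $q$ is unavoidable and lists some
questions that remain.

\section{Preliminaries}

\subsection{Words and synchronous relations}

All alphabets are finite, and the empty word is written $\varepsilon$.
When the letters of an alphabet represent elements of a monoid,
$\elt{w}$ is the element represented by the word $w$.

A relation on words is \textit{synchronous} if it is recognized by a
finite automaton that reads the words of a tuple in parallel, the
shorter words being padded on the right. For a language $P$, let
$\Delta_P = \{(w,w) : w \in P\}$. The \textit{concatenation} of binary
relations $U$ and $U'$ is
\[
UU' = \{(uu',vv') : (u,v) \in U,\ (u',v') \in U'\},
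\]
and their composition, with $U$ applied first, is $U \circ U'$. Call
$U$ \textit{balanced} if $\bigl||u|-|v|\bigr|$ is bounded for
$(u,v) \in U$. The following standard facts will be used freely.

\begin{proposition}[{\cite[Sections~1.4 and~2.3]{ECH}, \cite{FS}}]
\label{prop:sync}
\leavevmode
\begin{enumerate}
\item Synchronous relations are closed under finite union, finite
intersection, projection, inversion, and composition. If $P$ and $P'$
are regular languages, then $\Delta_P$ and $P \times P'$ are
synchronous.
\item If $U$ and $U'$ are synchronous and $U$ is balanced, then $UU'$
is synchronous.
\item A synchronous relation that is the graph of an injective partial
map is balanced.
\end{enumerate}
\end{proposition}

\subsection{Automatic semigroups}

\begin{definition}[\cite{CRRT1}]
Let $\Sigma$ be an alphabet representing generators of a semigroup $S$,
and let $L \subseteq \Sigma^+$ be a regular language with
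$\elt{L} = S$. For $m \in S^1$, write
\[
L_m = \{(u,v) \in L \times L : \elt{u}m = \elt{v}\}.
\]
The pair $(\Sigma,L)$ is an \textit{automatic structure} for $S$, and
$S$ is \textit{automatic}, if $L_m$ is synchronous for every
$m \in \elt{\Sigma} \cup \{1\}$.
\end{definition}

A group is automatic in this sense exactly when it is automatic in the
usual sense~\cite{CRRT1}. An automatic group has an automatic structure
in which each element has exactly one representative
\cite[Theorem~2.5.1]{ECH}.

\subsection{Digit systems and positional structures}

\begin{definition}
A \textit{digit system} on a group $A$ consists of an injective
endomorphism $\theta$ and a finite set $D \subseteq A$ containing $1$
such that:
\begin{enumerate}
\item every $a \in A$ has a unique expression $a = d\theta(a')$ with
$d \in D$ and $a' \in A$;
\item starting from any element, iteration of the map $a \mapsto a'$
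eventually reaches $1$.
\end{enumerate}
\end{definition}

Given a digit system, let $Y = \{y_d : d \in D\}$ be an alphabet and
define
\[
\val(y_{d_0}y_{d_1}\cdots y_{d_k}) = d_0\theta(d_1)\cdots\theta^k(d_k),
\qquad \val(\varepsilon) = 1.
\]
Let $V$ be the regular language of words over $Y$ that do not end in
$y_1$. By the two conditions above, each $a \in A$ is the value of
exactly one word $\nu(a) \in V$. For any $v \in Y^*$, the word
$\nu(\val(v))$ is obtained by deleting all letters $y_1$ from the end
of $v$.

\begin{definition}
\label{def:pos}
A \textit{positional structure} for a group $G$ consists of a subgroup
$A$ with a digit system $(\theta,D)$, an alphabet $X$, disjoint from
$Y$, representing elements of $G$, and a regular language
$R \subseteq X^*$ containing $\varepsilon$, such that:
\begin{enumerate}
\item every element of $G$ equals $\elt{r}a$ for a unique pair
$(r,a) \in R \times A$;
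\item for every $g \in \elt{X} \cup D$, the relation
\[
T_g = \{(r\nu(a),\, r'\nu(a')) : r,r' \in R,\ a,a' \in A,\
\elt{r}ag = \elt{r'}a'\}
\]
is synchronous.
\end{enumerate}
\end{definition}

[The letters of $Y$ do not represent elements of $G$, and $G$ is not
assumed to be finitely generated.]

\section{The monoid and its group of units}
\label{sec:monoid}

Throughout this section and the next, $G$ is a group with a fixed
positional structure. Let $M$ be the quotient of the monoid free
product $G * \{y,p,q\}^*$ by the relations \eqref{eq:rels}. Let $N$ be
the quotient of $G * \{y,p\}^*$ by the relations $ya = \theta(a)y$ and
$pa = ap$, for $a \in A$. In both monoids, let the letter $y_d$
represent $dy$; the letters $p$ and $q$ represent themselves.

Put $C = Y \cup \{p\}$ and $W = R(CR)^*$. Call the words of $W$
\textit{stems}.

\begin{lemma}
\label{lem:N}
Every element of $N$ equals $\elt{w}a$ for a unique stem $w$ and a
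unique $a \in A$. The monoid $N$ is cancellative.
\end{lemma}

\begin{proof}
If $a = d\theta(a')$ with $d \in D$, then
\begin{equation}
\label{eq:push}
\elt{w}a \cdot y = \elt{wy_d}\,a', \qquad \elt{w}a \cdot p = \elt{wp}\,a.
\end{equation}
If $g \in G$ and $w = w'r$, where $w' \in (RC)^*$ and $r \in R$, then
$\elt{w}ag = \elt{w'r'}a''$, where $\elt{r}ag = \elt{r'}a''$ in $G$.
The elements $\elt{w}a$ thus form a set that contains $1$ and is closed
under right multiplication by generators, so they exhaust $N$.

For uniqueness, map $N$ to the HNN extension
\[
\widehat{G} = \langle G,y,p \mid yay^{-1} = \theta(a),\ pap^{-1} = a
\ (a \in A)\rangle.
\]
If $w = r_0c_1r_1\cdots c_kr_k$ with $r_i \in R$ and $c_i \in C$, then
the image of $\elt{w}a$ is
\[
(\elt{r_0}d_1)z_1(\elt{r_1}d_2)z_2\cdots(\elt{r_{k-1}}d_k)z_k(\elt{r_k}a),
\]
where $(d_i,z_i) = (d,y)$ if $c_i = y_d$, and $(d_i,z_i) = (1,p)$ if
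$c_i = p$. Now $\elt{R}D$ and $\elt{R}$ are left transversals in $G$
for $\theta(A)$ and $A$ respectively, and both contain $1$. By the
normal form theorem for HNN extensions \cite[Section~IV.2]{LS}, this
image determines $k$, the letters $z_i$, and the bracketed elements of
$G$. These in turn determine $w$ and $a$. This proves uniqueness, and
also shows that $N$ embeds in $\widehat{G}$.
\end{proof}

By \eqref{eq:push} and Lemma~\ref{lem:N}, the element $\elt{w}a$ lies
in $Ny$ exactly when $w$ ends in a letter of $Y$, and lies in $Np$
exactly when $w$ ends in $p$. In particular, $Ny$ and $Np$ are
disjoint. Call an element of $N$ \textit{closed} if it lies in neither.
So $\elt{w}a$ is closed exactly when $w$ belongs to the regular
language $W_0$ of stems that are empty or end in a letter of $X$.

\begin{proposition}
\label{prop:nf}
Every element of $M$ has a unique expression
\begin{equation}
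\label{eq:nf}
n_1q\,n_2q\cdots n_kq\,n,
\end{equation}
where $k \geq 0$, the elements $n_1,\ldots,n_k \in N$ are closed, and
$n \in N$ is arbitrary.
\end{proposition}

\begin{proof}
Each $n \in N$ can be written as $my^j$ with $m \notin Ny$, because the
relations of $N$ preserve the number of letters $y$. By cancellativity,
$m$ and $j$ are unique. Either $m = m'p$ for a unique $m' \in N$, or
$m$ is closed. In $M$, the product $nq$ equals $m'$ in the first case
and $mq$ in the second. So the set of products \eqref{eq:nf} is closed
under right multiplication by $q$, as well as by elements of $N$. This
proves existence.

Let $\Omega$ be the set of formal sequences $(n_1,\ldots,n_k;n)$ as in
the statement. Let $N$ act on $\Omega$ by right multiplication on the
last entry, and, with $m$ as above, define
\[
(n_1,\ldots,n_k;n)\cdot q =
\begin{cases}
(n_1,\ldots,n_k;m') & \text{if } m = m'p,\\
(n_1,\ldots,n_k,m;1) & \text{if $m$ is closed.}
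\end{cases}
\]
Replacing $n$ by $ny$ does not change $m$, so $yq$ acts as $q$ does.
Since $np \notin Ny$, the word $pq$ acts trivially. Hence $M$ acts on
$\Omega$. The product \eqref{eq:nf} sends the sequence with $k = 0$ and
last entry $1$ to $(n_1,\ldots,n_k;n)$, which proves uniqueness.
\end{proof}

\begin{corollary}
\label{cor:units}
The group $G$ embeds in $M$ and is its group of units.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:N} and Proposition~\ref{prop:nf} give embeddings
$G \to N \to M$. Right multiplication never decreases the number $k$ in
\eqref{eq:nf}, so a unit of $M$ is an element $n$ of $N$. Its inverse
is also a unit, and so also lies in $N$. The relations of $N$ preserve
the total number of letters $y$ and $p$, so this number is zero for
$n$. Hence $n \in G$.
\end{proof}

\section{The monoid is automatic}
\label{sec:auto}

For $v \in Y^*$, the relations $ya = \theta(a)y$ give
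$\elt{v} = \val(v)y^{|v|}$. The other relations then give
\begin{equation}
\label{eq:spell}
\elt{vq} = \val(v)q, \qquad \elt{pvq} = \val(v).
\end{equation}
Thus every $a \in A$ is the product of the letters of $p\nu(a)q$.

Let $\Sigma = X \cup Y \cup \{p,q\}$, and define regular languages
\[
Q = (W_0Vq)^*W, \qquad L = QpVq.
\]
To the element \eqref{eq:nf}, with $n_i = \elt{w_i}a_i$ and
$n = \elt{w}a$ as in Lemma~\ref{lem:N}, associate the word
\begin{equation}
\label{eq:word}
w_1\nu(a_1)q \cdots w_k\nu(a_k)q\; w\,p\,\nu(a)\,q.
\end{equation}
By \eqref{eq:spell}, this word represents the given element. The words
so obtained are precisely the words of $L$. Hence $L$ contains exactly
one representative of each element of $M$. In particular, $\Sigma$
represents a semigroup generating set for $M$, and $L_1 = \Delta_L$ is
synchronous.

It remains to examine right multiplication by each generator. In what
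follows, abbreviate \eqref{eq:word} to $uwp\nu(a)q$, where
$u \in (W_0Vq)^*$.

Consider first $g \in \elt{X} \cup D$. The relation
$J = \Delta_R\{(\varepsilon,p)\}\Delta_V$ is synchronous, and hence so
is
\[
T'_g = J^{-1} \circ T_g \circ J
= \{(rp\nu(a),\, r'p\nu(a')) : \elt{r}ag = \elt{r'}a'\}.
\]
This is the graph of a permutation of $RpV$, so it is balanced. Let
$P = (W_0Vq)^*(RC)^*$, so that $L = PRpVq$. Every pair in the
synchronous relation
\[
\Delta_P\, T'_g\, \{(q,q)\}
\]
belongs to $L_g$, and every word of $L$ occurs as the first component
of such a pair. Since representatives are unique, this relation equals
$L_g$.

Next consider $p$. By \eqref{eq:push}, multiplication by $p$ changes
$uwp\nu(a)q$ to $uwpp\nu(a)q$. So
$L_p = \Delta_Q\{(p,pp)\}\Delta_{Vq}$ is synchronous.

Now consider $y$. If $a \neq 1$, then $\nu(a) = y_d\nu(a')$, where
$a = d\theta(a')$, and by \eqref{eq:push} the new representative is
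$uwy_dp\nu(a')q$. If $a = 1$, it is $uwy_1pq$. Therefore $L_y$ is the
intersection of $L \times L$ with
\[
\Delta_Q\{(py_d,y_dp) : d \in D\}\Delta_{Vq}
\ \cup\ \Delta_Q\{(pq,y_1pq)\},
\]
and so is synchronous. The letter $y_d$ represents $dy$, and
$L_{dy} = L_d \circ L_y$ is synchronous too.

Finally, consider $q$. Write $w = w'v$, where $v$ is the longest suffix
of $w$ lying in $Y^*$, and put $b = \val(v\nu(a))$. Two applications of
\eqref{eq:spell} give
\[
\elt{w}aq = \elt{w'}\;\elt{v\nu(a)q} = \elt{w'}bq.
\]
The stem $w'$ either ends in $p$ or lies in $W_0$. If $w' = w''p$, then
$\elt{w'}bq = \elt{w''}b$, and the new representative is
$uw''p\nu(b)q = uw'\nu(b)q$. If $w' \in W_0$, then $\elt{w'}b$ is
closed, and the new representative is $uw'\nu(b)qpq$. In each case
exactly one of the two words $uw'\nu(b)q$ and $uw'\nu(b)qpq$ lies in
$L$, because $W_0Vq$ and $WpVq$ are disjoint.

If $a \neq 1$, then $\nu(b) = v\nu(a)$. If $a = 1$, then $\nu(b)$ is
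$v$ with its final letters $y_1$ removed. Let $Q'$ consist of the words
of $Q$ that do not end in $y_1$, and let $E = \{q,qpq\}$. The preceding
description shows that $L_q$ is the intersection of $L \times L$ with
\[
\Delta_Q\{(p,\varepsilon)\}\Delta_{V - \{\varepsilon\}}\bigl(\{q\} \times E\bigr)
\ \cup\ \Delta_{Q'}\bigl(y_1^*pq \times E\bigr).
\]
In each of these two concatenations, all factors are synchronous and
all but the last are balanced. So $L_q$ is synchronous.

Thus $(\Sigma,L)$ is an automatic structure for $M$. Notice also that
it suffices to impose the relations \eqref{eq:rels} for $a$ in a monoid
generating set of $A$, since $\theta$ is a homomorphism. Together with
Corollary~\ref{cor:units}, this establishes the main result.

\begin{theorem}
\label{thm:main}
Every group $G$ with a positional structure is the group of units of an
automatic monoid. If $G$ is finitely presented and the subgroup $A$ is
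finitely generated, then this monoid can be chosen to be finitely
presented.
\end{theorem}

[Informally, this is why the geometry of automatic groups imposes no
restriction on $G$. The paths labelled by $p\nu(a)$ and $p\nu(ad)$
climb different branches of the Bass--Serre tree of $\widehat{G}$, and
so move far apart in that group. In $M$, a single edge labelled $q$
leads from any height on either path back down to $G$.]

\section{Positional structures for extensions}

Let $A$ be a group with a digit system. Call a partial map
$f : A \to A$ \textit{digital} if the set of pairs
$(\nu(a),\nu(f(a)))$ is synchronous. Composites of digital maps are
digital, as are inverses of injective digital maps. Call the digit
system \textit{regular} if the map $a \mapsto cac'$ is digital for all
$c,c' \in A$.

\begin{proposition}
\label{prop:semi}
Let $A$ have a regular digit system, and let $H$ be an automatic group
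acting on $A$ by digital automorphisms. Then $A \rtimes H$ has a
positional structure with subgroup $A$.
\end{proposition}

\begin{proof}
Take an automatic structure $(X,R)$ for $H$ with unique
representatives, and replace the representative of the identity by
$\varepsilon$. This alters only finitely many pairs in each relation
$R_h$ with $h \in \elt{X}$, so these relations remain synchronous. They
are graphs of permutations of $R$, and hence balanced. Since
$\elt{r}ah = (\elt{r}h)(h^{-1}ah)$, the relation $T_h$ is the
concatenation of $R_h$ with the relation
$\{(\nu(a),\nu(h^{-1}ah)) : a \in A\}$. For $d \in D$, the relation
$T_d$ is the concatenation of $\Delta_R$ with
$\{(\nu(a),\nu(ad)) : a \in A\}$. Both are synchronous.
\end{proof}

\begin{proposition}
\label{prop:hnn}
Let $A$ have a regular digit system, and let $\phi : A_1 \to A_{-1}$ be
a digital isomorphism between subgroups of finite index in $A$. Then
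\[
G = \langle A,s \mid s^{-1}as = \phi(a)\ (a \in A_1)\rangle
\]
has a positional structure with subgroup $A$.
\end{proposition}

\begin{proof}
For $e = \pm 1$, choose a left transversal $B_e$ for $A_e$ in $A$ with
$1 \in B_e$. Let $X$ consist of letters $x_{b,e}$ representing $bs^e$,
where $e = \pm 1$ and $b \in B_e$. Let $R$ be the regular language of
words over $X$ with no factor of the form $x_{b,-e}x_{1,e}$. The first
condition of Definition~\ref{def:pos} is the normal form theorem for
HNN extensions. The relations $T_d$, for $d \in D$, are synchronous as
in the previous proof.

Let $g = cs^e \in \elt{X}$, and let $(r,a) \in R \times A$. There is a
unique $b \in B_e$ such that $a$ lies in the domain of the digital
partial map
\[
f_b : a \mapsto \phi^e(b^{-1}ac),
\]
and then $\elt{r}ag = \elt{r}bs^ef_b(a)$. If $rx_{b,e} \in R$, this
element corresponds to the pair $(rx_{b,e},f_b(a))$. Otherwise $b = 1$
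and $r = r'x_{b',-e}$ for some $r' \in R$ and $b' \in B_{-e}$, and the
element corresponds to $(r',b'f_1(a))$.

So $T_g$ is a finite union of concatenations $UU'$. In each, $U$
appends a fixed letter to, or deletes a fixed last letter from, the
words of a regular language, and $U'$ is the relation defined by a
digital map. Hence $T_g$ is synchronous.
\end{proof}

\section{Non-automatic groups of units}

Two digit systems will be needed. The first is the usual expansion in
base $-2$.

\begin{example}
\label{ex:Z}
Let $A = \Z^n$, written additively, let $\theta(a) = -2a$, and let
$D = \{0,1\}^n$. In each coordinate, the map $a \mapsto a'$ sends $k$
to $(d-k)/2$, where $d \in \{0,1\}$ has the same parity as $k$. This
decreases $|k|$ when $|k| \geq 2$, and sends $-1$ to $1$, $1$ to $0$,
and $0$ to $0$. So $(\theta,D)$ is a digit system.
\end{example}

The next lemma is a form of the classical fact, going back to
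B\"uchi~\cite{Buchi}, that finite automata can check linear equations.
The short proof is included because the base is negative.

\begin{lemma}
\label{lem:carry}
In Example~\ref{ex:Z}, every partial map whose graph is a coset of a
subgroup of $\Z^n \times \Z^n$ is digital. In particular, the digit
system is regular.
\end{lemma}

\begin{proof}
The coset is a projection of the set of integer solutions of a finite
system of linear equations with integer coefficients. By
Proposition~\ref{prop:sync}, it suffices to check a single equation
$\sum_j \lambda_jz_j = \mu$ with an automaton reading the digits of the
integers $z_j$ in parallel, least significant first. The automaton will
treat the padding symbol as the digit $0$, so trailing zeros are
immaterial.

The state is an integer $\kappa$, initially $-\mu$. On reading digits
$d_j$, the automaton moves to
\[
\kappa' = -\tfrac{1}{2}\Bigl(\kappa + \sum_j \lambda_jd_j\Bigr),
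\]
rejecting if this is not an integer. After $i$ steps the state is
$(-2)^{-i}\bigl(\sum_j \lambda_jz_j^{(i)} - \mu\bigr)$, where
$z_j^{(i)}$ is the value of the first $i$ digits of $z_j$. Since
$z_j^{(i)} \equiv z_j \pmod{2^i}$, the equation holds exactly when the
automaton reads its whole input and finishes in state $0$. Let
$K = \max\{|\mu|, \sum_j|\lambda_j|\}$. If $|\kappa| \leq K$, then
$|\kappa'| \leq K$. So only finitely many states are needed.
\end{proof}

\begin{theorem}
\label{thm:fp}
Each of the following is the group of units of a finitely presented
automatic monoid:
\begin{enumerate}
\item any semidirect product $\Z^n \rtimes H$, where $H$ is an
automatic group;
\item any HNN extension of $\Z^n$ whose associated subgroups have
finite index, and in particular any Baumslag--Solitar group.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:carry}, every isomorphism between subgroups of $\Z^n$
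is digital. So these groups have positional structures with
$A = \Z^n$, by Propositions~\ref{prop:semi} and~\ref{prop:hnn}. They
are finitely presented; in the first case this uses the finite
presentability of automatic groups \cite[Theorem~2.3.12]{ECH}. Now
apply Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}
There is a finitely presented automatic monoid whose group of units is
finitely presented but not automatic.
\end{corollary}

\begin{proof}
The Baumslag--Solitar group $\langle a,s \mid s^{-1}as = a^2\rangle$ is
not automatic \cite[Example~7.4.1]{ECH}.
\end{proof}

[Explicitly, the monoid in this case has generators
$a$, $b$, $s$, $t$, $y$, $p$, $q$ and defining relations
\begin{gather*}
ab = ba = st = ts = pq = 1, \qquad as = sa^2,\\
ya = b^2y, \qquad yb = a^2y, \qquad pa = ap, \qquad pb = bp, \qquad yq = q.]
\end{gather*}

The first family in Theorem~\ref{thm:fp} contains the Heisenberg group
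and the fundamental groups of all torus bundles over the circle. The
groups $\Z^n \rtimes \Z$ include examples with polynomial Dehn function
of each degree at least $2$, and examples with exponential Dehn
function~\cite{BG}. The family also contains groups with unsolvable
conjugacy problem, obtained by taking $n = 4$ and $H$ free~\cite{BMV}.

\begin{example}
\label{ex:F}
Let $F$ be a finite group and $A = \bigoplus_{i \geq 0} F$. Let
$\theta$ shift each entry one place to the right, and let $D$ be the
copy of $F$ in place $0$. This is a digit system, in which $\nu(a)$
lists the entries of $a$ as far as the last non-trivial one. For fixed
$c$ and $c'$, the map $a \mapsto cac'$ alters only a bounded number of
initial entries, so the system is regular. The map $\theta$ is digital,
since it prefixes the letter $y_1$ to each non-empty word.
\end{example}

\begin{theorem}
\label{thm:nonfp}
For every non-trivial finite group $F$, the groups $F \wr \Z$ and
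$\bigoplus_{i \geq 0} F$ are groups of units of automatic monoids. The
first is finitely generated but not finitely presented, and the second
is not finitely generated.
\end{theorem}

\begin{proof}
Use the digit system of Example~\ref{ex:F}. The restricted wreath
product $F \wr \Z$ is the HNN extension of $A$ determined by
$\theta : A \to \theta(A)$, so Proposition~\ref{prop:hnn} applies to
it. Proposition~\ref{prop:semi}, with $H$ trivial, applies to $A$
itself. The first assertion now follows from Theorem~\ref{thm:main}.
The group $F \wr \Z$ is not finitely presented by a theorem of
Baumslag~\cite{Baumslag}, and $A$ is infinite and locally finite.
\end{proof}

\section{Appendix: One-sided units}
\label{sec:app}

In the monoid $M$, the element $p$ is right invertible but is not a
unit. The following elementary observation shows that some such element
must occur in any counterexample.

\begin{proposition}
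\label{prop:df}
If every right invertible element of an automatic monoid is a unit,
then its group of units is automatic.
\end{proposition}

\begin{proof}
Let $(\Sigma,L)$ be an automatic structure for the monoid, and let
$\Sigma'$ consist of the letters that represent units. If a product
$mm'$ is a unit, then $m$ is right invertible, so $m$ and therefore
$m'$ are units. Hence a word represents a unit exactly when all its
letters lie in $\Sigma'$. The regular language
$L' = L \cap (\Sigma')^+$ thus maps onto the group of units, and
$L'_m = L_m \cap (L' \times L')$ is synchronous for each
$m \in \elt{\Sigma'} \cup \{1\}$.
\end{proof}

This applies, for instance, to every left or right cancellative
automatic monoid.

The results above do not determine exactly which groups occur as
maximal subgroups of automatic semigroups. A finitely generated example
must have word problem solvable in quadratic time, since automatic
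semigroups do~\cite{CRRT1}. Cayley automatic groups satisfy the same
restriction~\cite{KKM}, which suggests the following question.

\begin{problem}
Is every Cayley automatic group a maximal subgroup of an automatic
semigroup?
\end{problem}

The construction also treats left and right quite differently, and the
monoids it produces are not inverse monoids in general. It therefore
leaves two natural restricted questions unanswered.

\begin{problem}
Must the group of units of a biautomatic monoid be automatic?
\end{problem}

\begin{problem}
Must a finitely generated maximal subgroup of an automatic inverse
semigroup be automatic?
\end{problem}

\end{document}
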